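\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathsf{err}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\bound}{\mathsf{bound}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Routing Labels for Trees, Optimal up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In designer-port routing, we label the nodes of a tree and number the edges at every node so that the labels of $u$ and $w$ alone determine the first edge on the path from $u$ to $w$. For trees on $n$ nodes, Gawrychowski, Janczewski, and {\L}opusza\'nski constructed labels of length $\log n+\Oh((\log\log n)^2)$, or $\log n+\Oh((\log\log n)^3)$ if a query must take constant time. Li recently showed that $\log n+\Omega((\log\log n)^2)$ bits are necessary.

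We determine the optimal length up to an additive constant. With $t=\ln\ln n$, it equals
\[
\log n+\frac{1}{\ln 2}\Big(\frac{t^2}{2}-2t\ln t+2t+\frac32\ln^2t-\frac{\pi^2}{6}\ln t\Big)+\Oh(1).
\]
In particular, the coefficient of $(\log\log n)^2$ is $(\ln 2)/2$. The lower bound holds for arbitrary decoders and port assignments. The matching scheme numbers the ports by subtree size and answers queries in constant time.
\end{abstract}

\section{Introduction}

A labeling scheme~\cite{KNR,Peleg} is a data structure that has been cut into pieces, one for each node of a graph. The piece given to a node is its label, and a query about two nodes has to be answered from their two labels. The main measure of quality is the length of the longest label. A second one is the time needed to answer a query.

\paragraph{Labeling schemes in trees.}
For several basic queries in trees on $n$ nodes the optimal length is $(1+o(1))\log n$, so it is the lower-order terms that tell the problems apart. Adjacency is understood up to an additive constant, as $\log n+\Oh(1)$ bits suffice~\cite{ADK}. Ancestry needs $\log n+\Omega(\log\log n)$ bits~\cite{ABR} and can be decided with $\log n+2\log\log n+\Oh(1)$ bits~\cite{DKR}.

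\paragraph{Routing labeling schemes in trees.}
A routing query asks through which port a node should forward a packet. Such queries in trees are a building block of compact routing in general networks~\cite{TZ}. If an adversary numbers the ports, the optimal length is $\Theta(\log^2n/\log\log n)$~\cite{FG01,FG02}. We study the designer-port model, in which the scheme chooses the numbering.

In this model, Fraigniaud and Gavoille~\cite{FG01} obtained labels of length $\Oh(\log n)$, and Thorup and Zwick~\cite{TZ} of length $(1+o(1))\log n$. Gawrychowski, Janczewski, and {\L}opusza\'nski~\cite{GJL} reduced the second-order term to $\Oh((\log\log n)^2)$, and to $\Oh((\log\log n)^3)$ with a constant-time decoder. Li~\cite{Li} then proved a lower bound of $\log n+c(\log\log n)^2-\Oh(1)$ for a small unspecified $c>0$. This left an uncertainty of $\Theta((\log\log n)^2)$ bits, and it left open whether fast decoding requires longer labels. See Table~\ref{tab:history}.

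\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Label length} & \textbf{Query time} & \textbf{Source}\\ \hline
$\log n+\Oh(\log n\cdot\log\log\log n/\log\log n)$ & constant & \cite{TZ}\\
$\log n+\Oh((\log\log n)^3)$ & constant & \cite{GJL}\\
$\log n+\Oh((\log\log n)^2)$ & polylogarithmic & \cite{GJL}\\
$\log n+\Psi(\ln\ln n)/\ln2+\Oh(1)$ & constant & Theorem~\ref{th:upper}\\ \hline
$\log n+\Omega(\log\log n)$ & lower bound & \cite{ABR,GJL}\\
$\log n+\Omega((\log\log n)^2)$ & lower bound & \cite{Li}\\
$\log n+\Psi(\ln\ln n)/\ln2-\Oh(1)$ & lower bound & Theorem~\ref{th:lower}\\ \hline
\end{tabular}
\caption{Designer-port routing in trees on $n$ nodes.}
\label{tab:history}
\end{table}

\paragraph{Our results.}
We close both gaps. Let
\[
\Psi(t)=\frac{t^2}{2}-2t\ln t+2t+\frac32\ln^2t-\frac{\pi^2}{6}\ln t .
\]

\begin{theorem}\label{th:upper}
Trees on $n$ nodes admit a canonical routing labeling scheme with labels of length $\log n+\Psi(\ln\ln n)/\ln 2+\Oh(1)$ and a constant-time decoder.
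\end{theorem}

\begin{theorem}\label{th:lower}
Every routing labeling scheme for trees on $n$ nodes uses a label of length at least $\log n+\Psi(\ln\ln n)/\ln 2-\Oh(1)$.
\end{theorem}

In binary logarithms, the optimal length is therefore
\[
\log n+\tfrac{\ln2}{2}(\log\log n)^2-(2\ln 2)\log\log n\cdot\log\log\log n+\Oh(\log\log n).
\]
Requiring both canonical ports and constant query time costs only $\Oh(1)$ bits. Our decoder reads nothing but the two labels. The labels are obtained by a probabilistic argument, and unlike~\cite{GJL} we make no claim about the running time of the encoder.

\paragraph{Overview of the methods.}
We first explain informally where $\Psi$ comes from. Suppose that near $m=e^s$ the number of labels needed for trees on $m$ nodes grows like $m^{1+\eps}$. The label of the root splits the other labels among its ports, and it carries about $s$ nats of information. A child holding a fraction $e^{-v}$ of the nodes may be given $e^{\eps v}$ times more labels than it needs. It turns out that describing the children in a range $dv$ to this accuracy costs $dv/(e^{\eps v}-1)$ nats, except that for $v<\ln(1/\eps)$ there are too few children to matter. Equating the total cost with $s$ determines $\eps$, and integrating $\eps$ over $s$ gives $\Psi$. The term with $\pi^2/6$ accounts for the slow change of $\eps$ with the scale.

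The two bounds match because they come from one identity (Lemma~\ref{lem:stair}). It gives the exact law of a random staircase drawn just above, or just below, a given one. These are semi-discrete versions of the lines in Hammersley's process~\cite{AD}.

For the upper bound we keep the interval framework of~\cite{DKR,GJL}, together with the idea from~\cite{ADK,GJL} of hiding data in the low-order bits of a position. The routing tables are new. We replace the rounding of~\cite{GJL} with random coding, as in rate-distortion theory~\cite{Shannon}, and generate the codewords by two-point sampling~\cite{CG}. A table also contains a small threshold circuit that interprets it.

For the lower bound we follow Li~\cite{Li} in fixing the decoder, splitting the labels by port, and attaching independent random hard subtrees of random sizes. Li draws the sizes from an error-correcting code and amplifies the failure probability in a separate step, and both steps lose constant factors. We draw the sizes from a Poisson process and carry an exponential tail bound through the induction.

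\section{Preliminaries}

Trees are rooted, $T_u$ is the subtree rooted at $u$, and $\log$ is the binary logarithm. Every inner node marks one child with the largest subtree as \emph{heavy}, and its other children are \emph{light}. The edges to heavy children partition the nodes into \emph{heavy paths}. The topmost node of such a path is its \emph{head}.

\begin{definition}
A routing labeling scheme consists of an encoder and a decoder. The encoder gives a binary label to every node of a tree, and gives distinct ports $1,\ldots,d$ to the edges from each node to its $d$ children. From the labels of $u\ne w$, the decoder returns the port of the first edge on the path from $u$ to $w$, or $0$ if this edge leads to the parent of $u$. The scheme is \emph{canonical}~\cite{TZ} if the ports list the children by non-increasing subtree size.
\end{definition}

\paragraph{Computational model.}
As in~\cite{GJL}, we use the word RAM with words of $\Omega(\log n)$ bits, multiplication and division. Arithmetic on $\Oh(\log n)$-bit numbers takes constant time. So does finding the highest or lowest set bit of such a number, and finding the rank of a key in a packed list of equally long keys of total length $\Oh(\log n)$~\cite{FW}.

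\paragraph{Plans.}
A \emph{plan} is a finite non-increasing sequence of positive reals. A plan $a$ \emph{dominates} a plan $x$ if it is at least as long and $a_i\ge x_i$ for every index $i$ of $x$. Equivalently, the entries of $x$ can be mapped injectively to entries of $a$ that are at least as large. A \emph{run} of a plan is a pair consisting of one of its values and the multiplicity of that value. Densities on plans refer to Lebesgue measure on the distinct values, and to counting measure on the multiplicities and on the number of runs.

If $\iota$ is a density on runs with total measure $J$, then $\iota^*$ denotes the measure on plans whose density is the product of $\iota$ over the runs. The plans with $k$ runs have measure $J^k/k!$, and $e^{-J}\iota^*$ is the law of the Poisson process with intensity $\iota$.

\begin{lemma}\label{lem:stair}
Let $\lambda>0$, let $E_1,E_2,\ldots$ be independent exponential variables with mean $1$, and let $k(\cdot)$ denote the number of runs.
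\begin{enumerate}
\item[(a)] For a plan $x$ of length $d$, the plan $a_i=\min_{j\le i}(x_j+E_j/\lambda)$ has density $\lambda^{k(a)}e^{-\lambda\sum_i(a_i-x_i)}$ on the plans of length $d$ that dominate $x$.
\item[(b)] For a plan $b$, the function $\lambda^{k(h)}e^{-\lambda(\sum_ib_i-\sum_ih_i)}$ integrates to $1$ over the plans $h$ dominated by $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $a_0=\infty$ and condition on $a_1,\ldots,a_{i-1}$. Then $a_i=a_{i-1}$ with probability $e^{-\lambda(a_{i-1}-x_i)}$, and on $[x_i,a_{i-1})$ the variable $a_i$ has density $\lambda e^{-\lambda(a_i-x_i)}$. Multiply over $i$.

(b) Apply the same computation, from the last index to the first, to $h_i=\max(0,\max_{j\ge i}(b_j-E_j/\lambda))$, and drop the zero entries.
\end{proof}

\section{Framework for labeling schemes}\label{sec:framework}

In this section we fix the parameters shared by both bounds, and then reduce Theorem~\ref{th:upper} to a statement about the children of a single node.

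\subsection{Parameters}

Let $s$ be a sufficiently large real and $t=\ln s$. Given $\gamma\in[-1,1]$ and $\beta$ with $|\beta-\frac12|\le3\ln t/t$, put
\[
\eps=\frac{\Psi'(t)+\gamma t^{-3/2}}{s},\qquad \Lambda=\ln\frac1\eps,\qquad \lambda_0=\frac1{\eps^2\Lambda},\qquad W=2\ln t,\qquad \err=\frac{s\ln^2t}{t^3}.
\]
Here $\Psi'(t)=t-2\ln t+(3\ln t-\pi^2/6)/t$. Both $\eps s$ and $\Lambda$ are at most $t$ and equal to $t-\Oh(\ln t)$, and $\lambda_0=\Theta(s^2/t^3)$. Define
\[
\delta(v)=\eps v(1+\beta v/s)\quad\text{for }v\ge\ln2,\qquad\delta(v)=\delta(\ln2)\quad\text{for }v<\ln 2 .
\]
A \emph{size} is a number $x=e^{-v}$ with $v\le s$, and $v$ is its \emph{scale}. Its \emph{demand} and \emph{slack} are
\[
y(x)=xe^{-\delta(v)}\qquad\text{and}\qquad\psi(x)=x-y(x).
\]
For $v\le s$ we have $0\le\delta'(v)\le3\eps$. Hence $y$ is increasing and $y(\rho x)\le\rho^2y(x)$ for $\rho\ge1$. Also $\psi(x)\ge\eps x/3$. The cost of describing the children of a node will be
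\[
H=\int_\Lambda^\infty\frac{dv}{e^{\delta(v)}-1}.
\]

\begin{lemma}\label{lem:H}
$H=s-(\gamma+o(1))\,s\,t^{-5/2}$.
\end{lemma}
\begin{proof}
Let $h(u)=1/(e^u-1)$ and $\alpha=\beta/(\eps s)=1/(2t)+\Oh(\ln t/t^2)$, so that $\eps H=\int_{\eps\Lambda}^\infty h(u+\alpha u^2)\,du$. As $h''$ is positive and decreasing, $h(u+\alpha u^2)=h(u)+\alpha u^2h'(u)+\Oh(\alpha^2u^4h''(u))$. We have
\[
\int_{\eps\Lambda}^\infty h=\Lambda-\ln\Lambda+\Oh(\eps\Lambda),\qquad\int_{\eps\Lambda}^\infty u^2h'=-\frac{\pi^2}3+\Oh(\eps\Lambda),\qquad\int_0^\infty u^4h''<\infty .
\]
Up to errors $\Oh(\ln^2t/t^2)$, we have $\Lambda=t-\ln(\eps s)=t-\ln t+2\ln t/t$ and $\ln\Lambda=\ln t-\ln t/t$. Thus $\eps H=\Psi'(t)+\Oh(\ln^2t/t^2)$, and it remains to divide by $\eps$.
\end{proof}

Note that $\err=o(st^{-5/2})$, so errors of order $\err$ are negligible next to $|H-s|$ for fixed $\gamma\neq0$. The next lemma explains the lower limit in the definition of $H$. Let $Q(z)=z/(e^z-1)$, so that $1-z/2\le Q(z)\le1$ for $z>0$.

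\begin{lemma}\label{lem:window}
Suppose that for $|v-\Lambda|\le W$ we have $z(v)=e^{\Lambda-v}(1+\Oh(W/t))$ and $h(v)=h(\Lambda)(1+\Oh(W/t))$, where $0\le h(\Lambda)\le1/(\eps\Lambda)$. Then
\[
\int_{\Lambda-W}^{\Lambda+W}Q(z(v))h(v)\,dv=\int_\Lambda^{\Lambda+W}h(v)\,dv+\Oh(\err).
\]
\end{lemma}
\begin{proof}
Since $zQ'(z)$ is bounded, $Q(z(v))=Q(e^{\Lambda-v})+\Oh(W/t)$. Moreover,
\[
\int_{\Lambda-W}^{\Lambda+W}Q(e^{\Lambda-v})\,dv=\int_{e^{-W}}^{e^W}\frac{dz}{e^z-1}=W+\Oh(e^{-W}).
\]
So both integrals in the statement equal $h(\Lambda)(W+\Oh(W^2/t))$, and $h(\Lambda)=\Oh(s/t^2)$.
\end{proof}

\subsection{From routing tables to labels}

From here until the end of Section~\ref{sec:final} we take $\gamma=1$ and $\beta=\frac12-\frac2t$. Sections~\ref{sec:cover} and~\ref{sec:final} prove the following.

\begin{theorem}\label{th:table}
Let $s\le\ln n$ be sufficiently large. Let $x_1\ge\dots\ge x_d$ lie in $[e^{-s},\frac12]$ and have sum $\sigma\in[\frac12,1]$. There are a \emph{routing table} of at most $s/\ln2$ bits, a number $P\le\sigma-s^{-2}$ stored in it, and disjoint half-open intervals $I_1,\ldots,I_d\subseteq[0,P)$ with $|I_i|\ge y(x_i)$, such that $i$ can be computed in constant time from the table and any $\Oh(\log n)$-bit rational $q\in I_i$.
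\end{theorem}

We now deduce Theorem~\ref{th:upper}. Fix a large constant $s_0$. Let $G$ be the continuous function with $G(s)=s$ for $s\le s_0$ and $G'(s)=E(\ln s)/s$ for $s>s_0$, where $E(t)=\Psi'(t)+t^{-3/2}$. Then $G'$ is positive and non-increasing, and $G(s)=\Psi(\ln s)+\Oh(1)$ for $s>s_0$, because $t^{-3/2}$ is integrable at infinity. Put
\[
g(m)=e^{G(\ln m)},\qquad f(m)=Km\,g(m),
\]
where the integer constant $K$ is chosen below.

\begin{claim}\label{cl:demand}
If $s=\ln M>s_0$ and $1\le m\le M/2$, then $f(m)\le f(M)\,y(m/M)$.
\end{claim}
\begin{proof}
We need $G(s)-G(s-v)\ge\eps v(1+\beta v/s)$, so it suffices to show that $G'(s(1-r))\ge\eps(1+2\beta r)$ for $r\in[0,1]$. If $s(1-r)<s_0$, the left side is $1\ge2\eps$. Otherwise, for $r\le3/4$, the bounds $0\le E'\le1$ and $E(t)\ge t/2$ give $E(t+\ln(1-r))\ge E(t)-2r\ge E(t)(1-4r/t)$. Hence
\[
G'(s(1-r))\ge\eps\,\frac{1-4r/t}{1-r}\ge\eps(1+2\beta r).
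\]
At $r=3/4$ the middle expression exceeds $2\eps$, so the monotonicity of $G'$ settles $r>3/4$.
\end{proof}

Labels are integers. A subtree on $m$ nodes rooted at a head receives a \emph{segment}, which is a half-open real interval of length $f(m)$ containing its labels and no others. The whole tree receives $[0,f(n))$. The labels thus have $\lceil\log f(n)\rceil$ bits, as required. We now describe how one segment is used. Let $p=2+\ln m$.

\paragraph{Light children.}
Let $u$ lie on the heavy path, and let the subtrees of its light children have $n_1\ge\dots\ge n_d$ nodes, $L$ in total. Their segments are placed in an interval called the \emph{zone} of $u$, which is empty if $L=0$. Otherwise let $M=\max(L,2n_1)$ and $s=\ln M$. Then $M\le2L$, and $M\le m$ because of the heavy child.

If $s>s_0$, we apply Theorem~\ref{th:table} to $x_i=n_i/M$. Let $S$ be $f(M)$ rounded up, by a factor of at most $1+s^{-2}/2$, so that $S/K$ has $\Oh(\log p)$ significant bits. The zone is $[0,P)$ stretched by the factor $S$. By Claim~\ref{cl:demand}, the stretched $I_i$ has room for a segment of length $f(n_i)$. If $s\le s_0$, the table simply lists the $n_i$ on $\Oh(1)$ bits, and the zone has length $\sum_iKn_i^2\le KLg(M)/2$. In both cases the length of the zone is at most
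\begin{equation}\label{eq:zone}
\Big(1-\frac1{2p^2}\Big)KL\,g(m).
\end{equation}

\paragraph{Encoder.}
The \emph{code} of $u$ is a bit string of some length $b(u)$. It begins with a self-delimiting encoding of $b(u)$ and contains the table, $S/K$, and a number $\bound(u)$. This number is $K2^j$ times an integer of size $\Oh(p^2)$, where $f(m)/(8p^2)<K2^j\le f(m)/(4p^2)$, and it occupies a field of fixed width $\Oh(\log p)$. Since the table has at most $\log M+\Oh(1)$ bits, $2^{b(u)}\le(L+1)p^{\Oh(1)}$, with constants independent of $K$.

We scan the heavy path from its head, with a pointer that starts at the left end of the segment. At a node $u$, let $\base(u)$ be the first multiple of $2^{b(u)}$ at or after the pointer. The label of $u$ is $\base(u)$ with the code written into its $b(u)$ lowest bits, starting from the least significant one. The zone of $u$ begins at $\base(u)+2^{b(u)}$, and the pointer moves to its end. After the scan, $\bound(u)$ is set to the least multiple of $K2^j$ for which $\base(u)+\bound(u)$ is at or after the final pointer. The light subtrees are labeled recursively.

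By~\eqref{eq:zone}, the zones take at most $(1-1/(2p^2))f(m)$ in total. The codes and their alignment take at most $\sum_u2^{b(u)+1}\le mp^{\Oh(1)}$. Since $g(m)$ grows faster than any power of $p$, we can choose $K$ so that this is at most $f(m)/(4p^2)$ for all $m\ge1$. Rounding $\bound(u)$ overshoots by at most $f(m)/(4p^2)$. Hence everything stays within the segment.

\paragraph{Decoder.}
We read the code from the label of $u$. A node $w$ is a proper descendant of $u$ exactly when its label lies in $[\base(u)+2^{b(u)},\base(u)+\bound(u))$. If it does not, we return $0$. If the label lies in the zone of $u$, the table yields the index $i$ of a light child, and we return $i+1$. Otherwise we return $1$, the port of the heavy child. This numbering is canonical and every step takes constant time. Theorem~\ref{th:upper} thus follows from Theorem~\ref{th:table}.

\section{Covering the children with a random plan}\label{sec:cover}

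Fix $x$ and $\sigma$ as in Theorem~\ref{th:table}. A plan $a$ of sizes is \emph{valid} if it dominates $x$, has at most $20s$ runs, and satisfies $\sum_iy(a_i)\le\sigma-2s^{-2}$. Let $\cA$ be the set of valid plans. For $\lambda>0$ and $\kappa\ge0$, define a density on runs $(a,r)$ with $a\ge e^{-s}$ by
\[
\iota(a,r)=\lambda e^{-rc(a)},\qquad\text{where}\quad c(a)=\lambda'\psi(a)+\kappa y(a)\quad\text{and}\quad\lambda'=(1-1/s)\lambda .
\]
Its total measure is $J=\int_{e^{-s}}^\infty\lambda\,da/(e^{c(a)}-1)$. In this section we show that a Poisson plan is valid with probability about $e^{-H}$ or more.

\begin{proposition}\label{pr:cover}
There are $\lambda\in[e^{-2s},e^{2s}]$ and $\kappa\in[0,1/\eps]$ with $e^{-J}\iota^*(\cA)\ge e^{-H-\Oh(\err)}$.
\end{proposition}

We first choose $\kappa$ as a function of $\lambda$.

\begin{lemma}\label{lem:J}
For every $\lambda>0$ there is $\kappa\in[0,1/\eps]$ with $J+\kappa\le s+H+\Oh(\err)$.
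\end{lemma}
\begin{proof}
It suffices to prove the bound for $J'=(1-1/s)J=\int\lambda'\,da/(e^{c(a)}-1)$. For $\kappa=0$ the integrand decreases with $\lambda'$, so the case $\lambda'>\lambda_0$ reduces to $\lambda'=\lambda_0$ and $\kappa=0$. Let then $\lambda'=\rho\lambda_0$ with $\rho\in(0,1]$, and take $\kappa=(1-\rho)/\eps$. Now $c(a)$ is a convex combination of $\lambda_0\psi(a)$ and $y(a)/\eps$.

Scales below $\Lambda-W$ correspond to $a>\eps t^2$. There $c(a)\ge a/(3\eps t)$, so they contribute $\Oh(\lambda_0\eps t\,e^{-t/3})=\Oh(\err)$.

For the other scales put $\chi=\kappa/\lambda'=(1/\rho-1)\eps\Lambda$ and $h(v)=1/(e^{\delta(v)}-1+\chi)$. With $a=e^{-v}$, the integrand with respect to $v$ is
\[
Q(c(a))\frac{\lambda'a}{c(a)}=Q(c(a))\big(1+(1-\chi)h(v)\big)\le1+Q(c(a))h(v).
\]
For $|v-\Lambda|\le W$, both $\lambda_0\psi(a)$ and $y(a)/\eps$ equal $e^{\Lambda-v}(1+\Oh(W/t))$, so Lemma~\ref{lem:window} applies. Using $Q\le1$ for larger $v$, we get
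\[
J'\le s+\int_\Lambda^\infty h(v)\,dv+\Oh(\err).
\]
It remains to compare this integral with $H$. We always have $h\le1/(e^\delta-1)$. For $v\in[\Lambda,t^4]$ we also have $e^{\delta(v)}-1\le(1+t^{-3})\eps v$, and so
\[
\frac1{e^{\delta(v)}-1}-h(v)\ge\frac{1-2t^{-3}}{\eps v}\cdot\frac{\chi}{\eps v+\chi}=\frac{1-2t^{-3}}{\eps v}\cdot\frac{(1-\rho)\Lambda}{\rho v+(1-\rho)\Lambda}\ge(1-2t^{-3})\frac{\kappa\Lambda}{v^2}.
\]
Therefore $H-\int_\Lambda^\infty h\ge(1-3t^{-3})\kappa=\kappa-\Oh(\err)$.
\end{proof}

The extra term $s$ in Lemma~\ref{lem:J} will be recovered from the freedom to add unused entries to a plan.

\begin{proof}[Proof of Proposition~\ref{pr:cover}]
Let $\Gamma$ be the set of integer powers of $1+s^{-3}$ in $[e^{-2s},e^{2s}]$, so $|\Gamma|=\Oh(s^4)$. Let $D=\lfloor e^s/s^3\rfloor$. For $j\in\{1,\ldots,D\}$, extend $x$ by $j$ entries equal to $e^{-s}$, which raises its sum by at most $s^{-3}$. Draw the plan $a$ of Lemma~\ref{lem:stair}(a) above the extended plan, using the same variables $E_i$ for all $\lambda$. Let $\Phi(\lambda)=\sum_iy(a_i)$, and call $\lambda$ \emph{tight} if
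\[
\sigma-3s^{-2}\le\Phi(\lambda)\le\sigma-2s^{-2}.
\]

With probability at least $1/2$ we have $E_1\ge e^{-s}$ and $\sum_iE_i\le e^{3s/2}$. In that case $\Phi>1$ at the least element of $\Gamma$, and $\Phi\le(1-\eps/3)(\sigma+2s^{-3})<\sigma-3s^{-2}$ at the greatest one. Between consecutive elements, each $a_i$ drops by a factor of at most $1+s^{-3}$, so $\Phi$ drops by a factor of at most $(1+s^{-3})^2$. Hence some $\lambda\in\Gamma$ is tight. By averaging, we can fix $\lambda\in\Gamma$ with
\[
\sum_{j=1}^D\Pr[\lambda\text{ is tight for }j]\ge\frac{D}{2|\Gamma|}.
\]
Take $\kappa$ from Lemma~\ref{lem:J}. When $\lambda$ is tight,
\[
\sum_i(a_i-x_i)\ge\sum_i\psi(a_i)-4s^{-2}\ge(1-1/s)\sum_i\psi(a_i),
\]
because $\sum_i\psi(a_i)\ge\eps/6\ge4/s$. Also $\sum_iy(a_i)\le1$. So on this event the density in Lemma~\ref{lem:stair}(a) is at most $e^\kappa\lambda^{k(a)}e^{-\sum_ic(a_i)}$, which is $e^\kappa$ times the density of $\iota^*$.

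Different values of $j$ give plans of different lengths. The plans obtained when $\lambda$ is tight therefore have $\iota^*$-measure at least $e^{-\kappa}D/(2|\Gamma|)=e^{s-\kappa-\Oh(t)}$. They are valid unless they have more than $20s$ runs. Since $J\le3s$, all plans with that many runs have measure $\sum_{k>20s}J^k/k!\le1$. Thus $\iota^*(\cA)\ge e^{s-\kappa-\Oh(t)}$, and Lemma~\ref{lem:J} finishes the proof.
\end{proof}

\section{Final scheme with constant time query}\label{sec:final}

In this section we prove Theorem~\ref{th:table}. Fix $\lambda$ and $\kappa$ from Proposition~\ref{pr:cover}. We cut a plan into blocks of at most $B=\lceil t^4\rceil$ runs, and for each block we store a seed from which it can be regenerated. A query looks at only one block.

\subsection{Encoder}

\paragraph{Rounding.}
Let $\Delta$ be the largest power of two not exceeding $s^{-5}$. A number is \emph{short} if it is a positive integer at most $2/\Delta$ times a power of two. All short numbers below have exponents $\Oh(s)$ in absolute value, so they take $\Oh(t)$ bits. Rounding up to a short number costs a factor of at most $1+\Delta$ and maps integers to integers.

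A run $(a,r)$ is \emph{rounded} to the pair $(\ell,\hat r)$, which stands for $\hat r$ \emph{slots} of length $\ell$. Here $\ell$ is $y(a)$ rounded up to a short number. The count $\hat r$ is $r$ rounded up to a multiple of $u(\ell)$, the largest power of two not exceeding $\max(1,\Delta/\ell)$. Thus $\hat r\ell\le(1+\Delta)ry(a)+\Delta$, and the slots of a valid plan have total length at most $\sigma-2s^{-2}+\Oh(s^{-4})$.

A rounded run is \emph{admissible} if $\hat r\ell\le1$. Since $u(\ell)\ell$ is a short number greater than $\Delta/2$, there are $s^{\Oh(1)}$ admissible runs, and $\hat r\ell$ is always a multiple of $\Delta^2/4$.

\paragraph{Blocks.}
The scales of a valid plan lie in $[-1,s]$. The density of $\iota$ with respect to the scale $v$, summed over the multiplicities, is
\[
\varphi(v)=\frac{\lambda a}{e^{c(a)}-1}\le\bar\varphi(v):=\frac2{1-e^{-\delta(v)}},\qquad a=e^{-v}.
\]
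The function $\bar\varphi$ is non-increasing, it is $\Oh(s)$, and its integral over $[-1,s]$ is $\Oh(s+t/\eps)=\Oh(s)$. Cut $[-1,s]$ from left to right into pieces, where the piece starting at $v$ has length $B/\bar\varphi(v)\le\frac B2\min(1,\delta(v))$. Since $\delta'\le3\eps$, the function $\bar\varphi$ changes by a factor of $1+o(1)$ on a piece. Hence there are $\Oh(s/B)$ pieces.

Split the runs of a valid plan greedily into consecutive \emph{blocks}, each having at most $B$ runs and lying in one piece. There are $\Oh(s/B)$ blocks. Let $C_b$ be the number of slots before block $b$, after rounding. The \emph{header} of block $b$ consists of:
\begin{enumerate}
\item a shortest non-degenerate interval $V_b$ with endpoints in $\{s-is^{-3}:i=0,1,\ldots\}$ that contains the scales of the block;
\item the integers $R_b$ and $R_{b+1}$, which are $C_b$ and $C_{b+1}$ rounded up to short numbers;
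\item the number $P_b$, obtained by adding $\Delta$ to the total length of the slots of the block and rounding up to a multiple of $\Delta$.
\end{enumerate}
A header takes $\Oh(t)$ bits, and $P=\sum_bP_b\le\sigma-s^{-2}$. Let $J_b=\int_{V_b}\varphi$. We have $|V_b|\max_{V_b}\varphi\le2B$. The intervals $V_b$ overlap only within distance $s^{-3}$ of their ends, so $\sum_bJ_b\le J+1$.

Block $b$ is responsible for the indices $i$ with $R_b<i\le\min(R_{b+1},d)$. Consider a non-empty list of at most $B$ admissible runs whose slot lengths are within a factor of $e^B$ of each other. Lay out its slots consecutively by non-increasing length, and repeat the last slot indefinitely. The list is \emph{good} for the header if, for each of these indices $i$, slot number $i-R_b$ has length at least $y(x_i)$ and lies within $[0,P_b)$.

\begin{claim}
Every rounded block of a valid plan is good for its header.
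\end{claim}
\begin{proof}
The runs are admissible, and their slot lengths are within a factor of $e^B$ because a piece has length at most $B/2$. Rounding only increases lengths and counts, so the rounded plan dominates $(y(x_i))_i$. Slot $i-R_b$ of the layout is as long as slot $\min(C_b+i-R_b,C_{b+1})\le i$ of the rounded plan, so it is long enough. At most $R_{b+1}-C_{b+1}\le\Delta C_{b+1}$ repetitions of the last slot are needed. The first $C_{b+1}$ slots of the plan have total length at most $1$, so these repetitions have total length at most $\Delta$.
\end{proof}

There are $e^{\Oh(ts/B)}=e^{\Oh(\err)}$ possible sequences of headers. Fix the one whose valid plans have the largest $\iota^*$-measure. Let $\cA_b$ be the set of all plans with scales in $V_b$ whose rounded runs form a good list for header $b$. A plan is determined by its blocks, and its density is the product of their densities. Therefore
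\begin{equation}\label{eq:product}
\prod_be^{-J_b}\iota^*(\cA_b)\ge e^{-J-\Oh(\err)}\iota^*(\cA)\ge e^{-H-\Oh(\err)} .
\end{equation}

\paragraph{Sampling a block.}
A \emph{small circuit} is a threshold circuit of size $\poly(t)$ whose depth is bounded by an absolute constant. Appendix~\ref{sec:circuits} recalls what such circuits can compute and shows that they can be evaluated in constant time.

\begin{lemma}\label{lem:sampler}
There is a small circuit that, given header $b$ and $\nu=\poly(t)$ uniformly random bits, outputs a good list with probability $\pi_b\ge\frac14e^{-J_b}\iota^*(\cA_b)$.
\end{lemma}
\begin{proof}
We first describe an ideal sampler, which makes $N=B^3$ independent trials. A trial picks $v$ uniformly from $V_b$ and puts $a=e^{-v}$. With probability $|V_b|\varphi(v)/N$ it produces the run $(a,\lceil E/c(a)\rceil)$, where $E$ is exponential with mean $1$. Otherwise it produces nothing. Since $\Pr[\lceil E/c\rceil=r]=e^{-rc}(e^c-1)$, a trial produces $(a,r)$ with density $\iota(a,r)/N$. On plans with $k\le B$ runs and scales in $V_b$, the law of the result is thus $\iota^*$ multiplied by
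\[
\frac{N(N-1)\cdots(N-k+1)}{N^k}\Big(1-\frac{J_b}N\Big)^{N-k}\ge\frac12e^{-J_b},
\]
where we used $J_b\le2B$.

The \emph{outcome} of a trial is its rounded run if that is admissible, and one of the symbols ``nothing'' and ``inadmissible'' otherwise. Encode the outcomes by strings of a fixed length $\Oh(t)$, and let $s^C$ bound the number of such strings. By Lemma~\ref{lem:numerics}, a small circuit samples the outcome within total variation distance $s^{-C-3}$. We let it output a uniformly random string instead, with a probability that is a power of two in $[s^{-2},s^{-1}]$. Every outcome then has at least $1-1/s$ times its ideal probability. Running $N$ copies in parallel loses a factor of $(1-1/s)^N\ge1/2$.
\end{proof}

\paragraph{Seeds.}
By~\eqref{eq:product} each $\pi_b$ is positive, so $\pi_b\ge2^{-\nu}$. Take a prime $p$ between $8s2^\nu$ and $32s2^\nu$, and uniformly random $A_0,A_1\in\{0,\ldots,p-1\}$. Expand a seed $z$ into the $\nu$-bit string $((A_1z+A_0)\bmod p)\bmod2^\nu$. The expansions of distinct seeds $z<p$ are pairwise independent, and each takes any given value with probability at least $2^{-\nu-1}$.

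By Chebyshev's inequality, the probability that none of the first $\lceil4s/\pi_b\rceil$ seeds makes the circuit output a good list for block $b$ is at most $1/(2s)$. There are fewer than $s$ blocks, so we can fix $A_0,A_1$ and a successful seed of $\log(1/\pi_b)+\Oh(t)$ bits for every block.

We place the layout generated for block $b$ at offset $\sum_{b'<b}P_{b'}$. For each index $i$ that the block is responsible for, $I_i$ is its slot number $i-R_b$. These intervals are disjoint, lie in $[0,P)$, and satisfy $|I_i|\ge y(x_i)$.

\paragraph{Length of a table.}
The table has three parts:
\begin{enumerate}
\item the field widths, $P$, $p$, $A_0$, $A_1$, and the circuit used by the decoder, on $\poly(t)$ bits;
\item packed arrays holding the offset, the header, and the position of the seed of every block, on $\Oh(ts/B)$ bits;
\item the seeds.
\end{enumerate}
By Lemma~\ref{lem:sampler} and~\eqref{eq:product}, the total is at most $(H+\Oh(\err))/\ln2$ bits. By Lemma~\ref{lem:H} with $\gamma=1$, this is at most $s/\ln2$.

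\subsection{Decoder}

Given $q$, we find its block $b$ by a rank query on the offsets. Let $q'$ be the position of $q$ within the block. We expand the seed and pass it to a small circuit, together with the header and with $q'$ rounded down to a multiple of $\Delta^2/4$.

The circuit regenerates the good list, sorts it, and finds by prefix sums the last run that starts at or before $q'$. It outputs the starting position $A$ of this run, its slot length $\ell$, and the number $C$ of slots in the earlier runs. All of this is done exactly on $\poly(t)$ bits. Indeed, starting positions are multiples of $\Delta^2/4$. The counts in a good list are multiples of the least $u(\ell)$ in the list, which is a power of two, and the quotients are at most $2e^B/\Delta$. So $C$ can be output as a $\poly(t)$-bit integer and an exponent.

Finally, we compute $i=R_b+C+\lfloor(q'-A)/\ell\rfloor+1$ with ordinary arithmetic. By Lemma~\ref{lem:eval}, the whole query takes constant time. This proves Theorem~\ref{th:table}, and with it Theorem~\ref{th:upper}.

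\section{Matching lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{th:lower}. We now take $\gamma=-\frac12$ and $\beta=\frac12+3\ln t/t$, so that $H=s+(\frac12+o(1))st^{-5/2}$.

\subsection{Hard sizes of the children}

\begin{lemma}\label{lem:hard}
There are $\lambda=\Theta(s^2/t^3)$ and a random plan $x$, with sum at most $1$ and all scales in $[\Lambda-W,W/\eps]$, such that every fixed plan $b$ satisfies
\[
\Pr[\,b\text{ dominates }(y(x_i))_i\,]\le\exp\Big(-s-\frac s{t^3}+\lambda\Big(\sum_jb_j-1\Big)\Big).
\]
\end{lemma}
\begin{proof}
Let $\lambda\in[\lambda_0/2,2\lambda_0]$. For $v\in[\Lambda-W,W/\eps]$ write $x=e^{-v}$, $y=y(x)$ and $z=\lambda\psi(x)$. Note that $x\le\eps t^2$ and $|dy|=(1+\delta')y\,dv$. We draw the runs $(y,r)$ of the plan of demands from the Poisson process with intensity $\lambda e^{-rz}\,dy$. The \emph{mass} of a run is $rx$. We will condition the total mass to be almost exactly $1$, using the \emph{band} of scales $[2t,2t+1/s]$ for the final adjustment.

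\emph{Choice of $\lambda$.} Let $X$ be the total mass of the runs outside the band. Since $\sum_rre^{-rz}=1/(4\sinh^2(z/2))$ and $z=\lambda x(1-e^{-\delta})$,
\[
\mathbb EX=\frac1\lambda\int\frac{z^2}{4\sinh^2(z/2)}\cdot\frac{1+\delta'}{4\sinh^2(\delta/2)}\,dv ,
\]
where the integral omits the band. The integrand is at most $(1+3\eps)/(\eps v)^2$. On $[\Lambda+W,t^3]$ we have $z=\Oh(t^{-2})$, so there it is at least $(1-\Oh(1/t))/(\eps v)^2$. Hence $\mathbb EX=(\lambda_0/\lambda)(1+\Oh(W/t))$. By continuity we can fix $\lambda=\lambda_0(1+\Oh(W/t))$ with $\mathbb EX=1-2t^{-3}$.

\emph{Conditioning.} We have $\sum_rr^2e^{-rz}\le(1+2/z)\sum_rre^{-rz}$ and $x/z=1/(\lambda(1-e^{-\delta}))=\Oh(\eps)$. So the variance of $X$ is at most $\max(x+2x/z)\cdot\mathbb EX=\Oh(t^3/s)$. With probability at least $1/2$, therefore, $t^{-3}\le1-X\le3t^{-3}$.

The band is independent of $X$ and has total intensity $\Oh(1)$. Given such an $X$, consider the event that the band contains exactly one run, and that this run has multiplicity $r=\lfloor(1-X)/x\rfloor$. For this $r$ we have $rz\le3t^{-3}\lambda\delta=\Oh(s/t^4)$, while $\int\lambda\,dy\ge s^{-2}$ over the band. So the event has probability $e^{-\Oh(s/t^4)}$. It implies the event $\mathcal E$ that the total mass lies in $[1-s^{-2},1]$. Thus $\Pr[\mathcal E]\ge e^{-\Oh(\err)}$. Our random plan consists of the sizes in the process conditioned on $\mathcal E$.

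\emph{Total intensity.} The total intensity of the process is
\[
J=\int\frac{\lambda\,dy}{e^z-1}\ge\int_{\Lambda-W}^{W/\eps}\frac{Q(z)}{e^{\delta}-1}\,dv\ge H-\Oh(\err).
\]
For the last step, apply Lemma~\ref{lem:window} on $[\Lambda-W,\Lambda+W]$. Beyond $\Lambda+W$, replacing $Q(z)$ by $1$ changes the integrand by at most $z/(e^\delta-1)\le\lambda e^{-v}$, and the integral by at most $\lambda\eps t^{-2}=\Oh(\err)$. Beyond $W/\eps$, the integral defining $H$ is $\Oh(e^{-W}/\eps)=\Oh(\err)$.

\emph{Domination.} Before conditioning, a plan of demands $(y_i)$ with $k$ runs has density
\[
e^{-J}\lambda^ke^{-\lambda\sum_i(x_i-y_i)}=e^{-J+\lambda(\sum_jb_j-\sum_ix_i)}\cdot\lambda^ke^{-\lambda(\sum_jb_j-\sum_iy_i)}.
\]
By Lemma~\ref{lem:stair}(b), the probability that $\mathcal E$ holds and $b$ dominates the demands is at most $\exp(-J+\lambda(\sum_jb_j-1+s^{-2}))$. Divide by $\Pr[\mathcal E]$, and use $\lambda s^{-2}\le1$ and $H-\Oh(\err)\ge s+s/t^3$.
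\end{proof}

\subsection{Hard trees}

Fix an arbitrary decoder. A tree \emph{fits} in a set $S$ of labels if we can label its nodes from $S$, and give distinct ports to the child edges of each node, so that every query from a node to a proper descendant is answered correctly.

Let $m_1$ be a large constant. For $m\ge m_1$ redefine
\[
f(m)=c_0\,m\,e^{G(\ln m)},\qquad G(s)=\Psi(\ln s)+2(\ln s)^{-1/2},
\]
where $c_0\in(0,1]$ is so small that $f(m)<1$ for $m\le m_1^2$.

\begin{proposition}\label{pr:induction}
For every $m\ge m_1$ there is a random tree $\mathcal T_m$ on at most $m$ nodes such that every set $S$ with $|S|\le f(m)$ satisfies
\[
\Pr[\mathcal T_m\text{ fits in }S]\le\frac{|S|}{f(m)}\exp\Big(-(\ln m)^{3/2}\Big(1-\frac{|S|}{f(m)}\Big)\Big).
\]
\end{proposition}
\begin{proof}
We use induction on $m$. For $m\le m_1^2$ the set $S$ is empty, and a single node will do. For larger $m$, put $s=\ln m$ and draw $x$ from Lemma~\ref{lem:hard}. Write $x_i=e^{-v_i}$, $y_i=y(x_i)$ and $n_i=\lfloor(m-1)x_i\rfloor$, so that $\sqrt m\le n_i<m$. The tree $\mathcal T_m$ consists of a root whose subtrees are independent samples of $\mathcal T_{n_1},\mathcal T_{n_2},\ldots$.

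\emph{The children need slightly more than their demands.} Let $F_i=f(n_i)/f(m)$. We have $F_i\le x_i\le t^3/s$. The function $\Psi'(t)-t^{-3/2}$ is increasing, so for $0\le v\le3s\ln t/t$,
\[
G(s)-G(s-v)\le\big(\Psi'(t)-t^{-3/2}\big)\ln\frac1{1-v/s}\le\Big(\eps-\frac1{2st^{3/2}}\Big)v\Big(1+\frac{\beta v}s\Big).
\]
As $\ln n_i=s-v_i-\Oh(m^{-1/2})$, this gives $F_i\ge y_i\exp(v_i/(3st^{3/2}))$. Consequently
\begin{equation}\label{eq:margin}
1-y_i/F_i\ge v_i/(st^2).
\end{equation}

\emph{Shortfalls are rare.} Fix a label in $S$ for the root. Let $S_j$ be the set of labels in $S$ that the decoder sends from this label through port $j$, and let $b_j=|S_j|/f(m)$. The sets $S_j$ are disjoint, so $\sum_jb_j\le|S|/f(m)\le1$. If the tree fits with this root label, then its subtrees fit in distinct sets $S_j$.

Call $s^{-2}$ a \emph{unit}. The \emph{shortfall} $Z_i$ of child $i$ is the least integer $Z\ge0$ such that $b_j+Zs^{-2}\ge y_i$ for every $j$ for which its subtree fits in $S_j$. Given $x$, the shortfalls are independent. If $Z_i\ge k\ge1$, the subtree fits in some $S_j$ with $b_j<y_i-(k-1)s^{-2}$. For such $j$, \eqref{eq:margin} gives
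\[
(\ln n_i)^{3/2}\Big(1-\frac{b_j}{F_i}\Big)\ge\frac{s^{3/2}}3\Big(\frac{v_i}{st^2}+\frac{k-1}{st^3}\Big)\ge s^{1/3}(v_i+k-1).
\]
We apply the induction hypothesis and sum over these $j$. Since $\sum_jb_j/F_i\le1/y_i\le e^{2v_i}$,
\[
\Pr[Z_i\ge k\mid x]\le\exp\big(2v_i-s^{1/3}(v_i+k-1)\big)\le x_i\exp(-s^{1/3}k).
\]
Hence $\mathbb E[\exp(s^{1/3}Z_i/2)\mid x]\le1+x_i$. As $\sum_ix_i\le1$, Markov's inequality gives, for every $x$ and $k\ge0$,
\begin{equation}\label{eq:short}
\Pr\Big[\sum_iZ_i=k\Bigm|x\Big]\le3\exp(-s^{1/3}k/2).
\end{equation}

\emph{Repairing the shortfalls.} Let $\mathcal B_k$ be the family of plans obtained as follows. Append $k$ zeroes to the non-zero $b_j$. Distribute $2k$ units among the appended entries and the at most $s^2$ entries with $b_j\ge s^{-2}$. Then sort and drop the zeroes. The family does not depend on the tree, and $|\mathcal B_k|\le\binom{\lfloor s^2\rfloor+3k}{2k}\le s^{6k}$.

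Suppose that the tree fits with our root label and $\sum_iZ_i=k$. Then some plan in $\mathcal B_k$ dominates $(y_i)_i$. To see this, consider each child $i$ with $Z_i\ge1$ and its port $j$. If $b_j\ge s^{-2}$, add $Z_i$ units to $b_j$. Otherwise give the child an appended entry with $Z_i+1$ units. This uses at most $2k$ units.

By Lemma~\ref{lem:hard}, \eqref{eq:short} and $\lambda s^{-2}\le1$, the tree fits with our root label with probability at most
\[
\Big(\sum_{k\ge0}3e^{-s^{1/3}k/2}s^{6k}e^{2k}\Big)\exp\Big(-s-\frac s{t^3}-\lambda\Big(1-\frac{|S|}{f(m)}\Big)\Big).
\]
The sum is at most $4$. Furthermore $4e^{-s-s/t^3}\le e^{-s-t^2}\le1/f(m)$ and $\lambda\ge s^{3/2}$. A union bound over the $|S|$ labels of the root completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Consider a scheme for trees on $n$ nodes with labels of length at most $\ell$, and let $S$ be the set of all strings of length at most $\ell$. A smaller tree can be extended to $n$ nodes by a path above its root, so every tree on at most $n$ nodes fits in $S$. By Proposition~\ref{pr:induction}, $|S|\ge f(n)$. Since $|S|<2^{\ell+1}$, we get $\ell\ge\log n+\Psi(\ln\ln n)/\ln2-\Oh(1)$.
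\end{proof}

\section{Conclusions}

The optimal length of designer-port routing labels in trees is $\log n+\Psi(\ln\ln n)/\ln2+\Oh(1)$. This value is insensitive to several details of the model. The lower bound uses only queries from a node to its descendants and allows arbitrary distinct port numbers, whereas the upper bound answers all queries in constant time with canonical ports. Our tables are not explicit, and we have not tried to make the additive constant small. It would be interesting to reach the leading coefficient $(\ln2)/2$ with a simple scheme and a linear-time encoder.

\begin{thebibliography}{99}
\bibitem{AD} D.~Aldous and P.~Diaconis. Hammersley's interacting particle process and longest increasing subsequences. \emph{Probab. Theory Related Fields} 103, 1995.
\bibitem{ABR} S.~Alstrup, P.~Bille, and T.~Rauhe. Labeling schemes for small distances in trees. \emph{SIAM J. Discrete Math.} 19, 2005.
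\bibitem{ADK} S.~Alstrup, S.~Dahlgaard, and M.~B.~T. Knudsen. Optimal induced universal graphs and adjacency labeling for trees. \emph{FOCS}, 2015.
\bibitem{CSV} A.~K. Chandra, L.~Stockmeyer, and U.~Vishkin. Constant depth reducibility. \emph{SIAM J. Comput.} 13, 1984.
\bibitem{CG} B.~Chor and O.~Goldreich. On the power of two-point based sampling. \emph{J. Complexity} 5, 1989.
\bibitem{DKR} S.~Dahlgaard, M.~B.~T. Knudsen, and N.~Rotbart. A simple and optimal ancestry labeling scheme for trees. \emph{ICALP}, 2015.
\bibitem{FG01} P.~Fraigniaud and C.~Gavoille. Routing in trees. \emph{ICALP}, 2001.
\bibitem{FG02} P.~Fraigniaud and C.~Gavoille. A space lower bound for routing in trees. \emph{STACS}, 2002.
\bibitem{FW} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{GJL} P.~Gawrychowski, W.~Janczewski, and J.~{\L}opusza\'nski. Shorter labels for routing in trees. \emph{SODA}, 2021. arXiv:2003.06691.
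\bibitem{KNR} S.~Kannan, M.~Naor, and S.~Rudich. Implicit representation of graphs. \emph{SIAM J. Discrete Math.} 5, 1992.
\bibitem{Li} H.~Li. A tight second-order lower bound for routing labels in trees. arXiv:2610.00310, 2026.
\bibitem{Peleg} D.~Peleg. Informative labeling schemes for graphs. \emph{Theor. Comput. Sci.} 340, 2005.
\bibitem{RT} J.~H. Reif and S.~R. Tate. On threshold circuits and polynomial computation. \emph{SIAM J. Comput.} 21, 1992.
\bibitem{Shannon} C.~E. Shannon. Coding theorems for a discrete source with a fidelity criterion. \emph{IRE National Convention Record}, 1959.
\bibitem{TZ} M.~Thorup and U.~Zwick. Compact routing schemes. \emph{SPAA}, 2001.
\end{thebibliography}

\appendix

\section{Small circuits}\label{sec:circuits}

A gate of a threshold circuit tests whether at least a given number of its inputs, possibly negated, equal $1$. Our circuits are stored in the routing table, so they need not be uniform and may depend on $s$, $\lambda$ and $\kappa$.

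\begin{fact}[\cite{CSV,RT}]\label{fact:tc}
Threshold circuits of constant depth and size $\poly(k)$ can compare, multiply and divide $k$-bit integers, add or sort $k$ such integers, and approximate $\exp$ on $[0,1]$ and $\ln$ on $[1,2]$ within $2^{-k}$.
\end{fact}

\begin{lemma}\label{lem:eval}
A small circuit has a description of $\poly(t)$ bits from which it can be evaluated in constant time.
\end{lemma}
\begin{proof}
We may assume that the circuit is layered, and it suffices to evaluate one layer. Let its inputs, including their negations, be the bits $x_0,\ldots,x_{N-1}$ of an integer $x$. After padding, the layer has at most $N=\poly(t)$ gates. Gate $g$ tests whether $\sum_jw_{gj}x_j\ge\theta_g$, where $w_{gj}\in\{0,1\}$.

We use fields of $F=N+2$ bits. Multiplying $x$ by $\sum_{j<N}2^{j(F-1)}$ and masking gives $\sum_jx_j2^{jF}$. Multiply this by $\sum_{g,j}w_{gj}2^{(2Ng+N-1-j)F}$. No field overflows, and field $2Ng+N-1$ holds $\sum_jw_{gj}x_j$. One addition puts $2^{F-1}-\theta_g$ on top of this value for all $g$, after which the highest bit of the field is the output $o_g$. A mask and a shift give $\sum_go_g2^{2NFg}$, and its remainder modulo $2^{2NF-1}-1$ is $\sum_go_g2^g$.

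The description lists the constants used in these steps. All numbers have $\Oh(N^3)=\poly(t)$ bits, which is $\Oh(\log n)$.
\end{proof}

\begin{lemma}\label{lem:numerics}
For every constant $C_1$ there is a small circuit that, given a header and $\Oh(t)$ random bits, samples the outcome of an ideal trial from the proof of Lemma~\ref{lem:sampler} within total variation distance $s^{-C_1}$.
\end{lemma}
\begin{proof}
A trial is a function of three independent uniform variables $U_1,U_2,U_3\in[0,1]$. The first selects $v\in V_b$, the second gives $E=-\ln U_2$, and a run is produced if $U_3<|V_b|\varphi(v)/N$. Its slot length $\ell$ is $y(a)$ rounded up to a short number, and its count is $E/c(a)$ rounded up to a multiple of $u(\ell)$. We disregard the event that $U_2$ is within $s^{-C_1-1}$ of $0$ or $1$.

Let $C_2$ be a large constant. The circuit reads $\Oh(t)$ leading bits of each $U_i$ and performs a constant number of floating-point operations, with $\Oh(t)$-bit mantissas and exponents. By Fact~\ref{fact:tc}, each operation has a small circuit. In this way it computes $y(a)$, $c(a)$, $E/c(a)$ and $\lambda a/c(a)=\Oh(s)$ with relative error $s^{-C_2}$. The only cancellations occur in $\ln U_2$ and in $1-e^{-\delta}\ge\eps/3$, and each loses $\Oh(t)$ bits. It also computes $Q(c(a))$ with absolute error $\Oh(s^{-C_2})$, treating this value as $1$ if $c(a)<s^{-C_2}$ and as $0$ if $c(a)>s$. This gives $\varphi(v)=Q(c(a))\lambda a/c(a)$ with absolute error $\Oh(s^{1-C_2})$.

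The computed outcome can therefore differ from the ideal one in only two cases. Either $U_3$ is within $\Oh(s^{1-C_2})$ of its threshold, or one of $\ln y(a)$ and $\ln(E/c(a))$ is within $\Oh(s^{-C_2})$ of the logarithm of a rounding threshold. There are $s^{\Oh(1)}$ relevant rounding thresholds, independently of $C_2$, because all inadmissible runs form a single outcome. The density of $\ln y(a)$ is at most $1/|V_b|\le s^3$, and given $a$, the density of $\ln(E/c(a))$ is at most $1$. The two cases thus have probability $s^{\Oh(1)-C_2}$, which is small enough when $C_2$ is large.
\end{proof}

\end{document}
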